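\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title{Taut foliations on boundaries of Mazur manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a criterion for every nontrivial surgery on a knot to carry a
taut foliation. It proves the L-space conjecture for the boundary of
any Mazur manifold whose 2-handle spells the word $x^{k+1}x^{-k}$. In
particular, the conjecture holds whenever the 2-handle runs over the
1-handle three times.
\end{abstract}

\maketitle

In this paper we construct taut foliations on the boundaries of a
class of contractible 4-manifolds, with no restriction on how the
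handles are knotted or framed. The reader is expected to know the
basics of foliations and of sutured manifolds (cf.~\cite{Ga1}).

A {\em Mazur manifold} is a contractible 4-manifold $W$ built from one
0-handle, one 1-handle and one 2-handle~\cite{Ma,AK}. The 2-handle is
attached along a knot $K\subset S^1\times S^2$ of winding number one.
We make $K$ transverse to the belt sphere $\{pt\}\times S^2$ and write
down $x$ or $x^{-1}$ at each intersection point, according to its
sign. The resulting {\em unreduced} cyclic word is the {\em word} of
the handle decomposition. Orientations are chosen so that its exponent
sum is $+1$.

The L-space conjecture of Boyer, Gordon and Watson~\cite{BGW} and
Juh\'asz~\cite{Ju} asserts that three properties of an irreducible
rational homology sphere are equivalent: it is not a Heegaard Floer
L-space, its fundamental group is left-orderable, and it carries a
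cooriented taut foliation. Conway and Tosun~\cite{CT} showed that
$S^3$ is the only irreducible L-space which bounds a Mazur manifold.
The conjecture therefore predicts orders and foliations for the other
irreducible boundaries. Orders are known to exist when the boundary is
Seifert fibered~\cite{BRW} or toroidal~\cite{BGH}. In the hyperbolic
case, the constructions we know of apply to surgeries on particular
families of knots and links; see for example~\cite{Sa}.

We confirm the prediction under a hypothesis on the word alone.

\begin{thm}\label{thm: mazur}
Let $W$ be a Mazur manifold with word $x^{k+1}x^{-k}$, for some
$k\geq 0$. Then either $\bdry W=S^3$, or $\bdry W$ carries a
cooriented taut foliation and $\pi_1(\bdry W)$ is left-orderable. In
particular, this holds for every Mazur manifold whose 2-handle runs
over the 1-handle three times.
\end{thm}

This follows from a statement about Dehn surgery. Let $K$ be an
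oriented knot in a closed, connected, oriented 3-manifold $N$, and let
$\Sigma\subset N$ be a closed, connected, oriented surface transverse
to $K$. Read the signs of the points of $K\cap\Sigma$ in their cyclic
order along $K$. We call $\Sigma$ {\em coherent} if the sign never
changes (this includes the case $K\cap\Sigma=\emptyset$), and {\em
unimodal} if it changes exactly twice.

\begin{thm}\label{thm: main}
Suppose that the exterior of $K$ is irreducible, and that $N$ contains
a nonseparating unimodal surface of genus $h$ but no nonseparating
coherent surface of genus at most $h$. Let $Y$ be obtained by any
nontrivial Dehn surgery on $K$. Then $Y$ carries a cooriented taut
foliation, and the core of the surgery solid torus has infinite order
in $\pi_1(Y)$.
\end{thm}

The closest antecedent is Gabai's Dehn filling theorem~\cite{Ga2}. It
also produces foliations for all slopes but one, starting from a
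homologically nontrivial surface which is disjoint from the knot. For
a Mazur manifold there is no such surface. Delman and
Roberts~\cite{DR} obtained foliations for all slopes but one on many
composite knots in $S^3$, and Baker and Taylor~\cite{BT} related
incoherent intersections to the behavior of the Thurston norm under
filling. Theorem~\ref{thm: main} also bears on Ni's conjecture that
null-homotopic knots have Property~G \cite[Conjecture~1.7]{Ni1}.

{\em We do not settle the L-space conjecture for all Mazur manifolds,
nor do we settle Ni's conjecture.} For a general word we obtain the
sufficient condition in Theorem~\ref{thm: general word}.

Here is a plan of the paper. Section~\ref{section: prelim} collects
the facts we need about sutured manifolds and foliated annuli. In
Section~\ref{section: taut} we cut the knot exterior along a unimodal
surface and show that the result is taut. The foliation is built in
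Section~\ref{section: construction}, and the proof of
Theorem~\ref{thm: main} is completed in Section~\ref{section:
properties}. Mazur manifolds and some examples are treated in
Section~\ref{section: mazur}, and Property~G in Section~\ref{section:
G}.

\section{Foliation preliminaries}\label{section: prelim}

Our foliations are topological and cooriented, and a foliation of a
closed manifold is {\em taut} if each leaf meets a closed transversal.
After an isotopy one may assume that the leaves are smooth and the
tangent plane field is continuous~\cite{Ca}; see~\cite{CKR} for the
comparison with other definitions of tautness.

For a sutured manifold $(M,\gamma)$, the set $\gamma\subset\bdry M$
will be a possibly empty union of annuli, called the sutures. The rest
of $\bdry M$ is $R_+\cup R_-$, where the coorientation points out of
$M$ along $R_+$ and into $M$ along $R_-$. The cores of the sutures are
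oriented as $\bdry R_+$. For a compact surface $T$, let $\chi_-(T)$ be
the sum of $\max(0,-\chi)$ over its components. Then $(M,\gamma)$ is
{\em taut} if $M$ is irreducible and the surfaces $R_\pm$ are
incompressible and minimize $\chi_-$ in their class in
$H_2(M,\gamma)$.

Let $\mathcal{G}$ be the group of increasing homeomorphisms of
$[0,1]$, and write $f\sim f'$ for conjugacy in $\mathcal{G}$. For
$f\in\mathcal{G}$, let $A_f$ be the quotient of $\R\times[0,1]$ which
identifies $(s+1,t)$ with $(s,f(t))$, foliated by the images of the
lines $\R\times\{t\}$. Consider a foliated annulus with an oriented
core and a coorientation. We say that it is a {\em suspension with
holonomy $f$} if it is homeomorphic to $A_f$, respecting all of these
data. Stacking suspensions with holonomies $f$ and $f'$ gives a
suspension whose holonomy is the {\em concatenation} $f*f'$. This is a
rescaled copy of $f$ on $[0,{1\over 2}]$ and of $f'$ on $[{1\over
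2},1]$. Concatenation is well-defined and associative on conjugacy
classes.

\begin{thm}[Gabai {\cite[Theorems~4.2 and~5.1]{Ga1}}]\label{thm: gabai}
Let $(M,\gamma)$ be a connected taut sutured manifold with
$R_\pm\not=\emptyset$ and $H_2(M,\gamma)\not=0$. Then $M$ has a
cooriented foliation such that:
\begin{enumerate}
\item The components of $R_\pm$ are leaves, with their given
coorientations.
\item The foliation is transverse to $\gamma$ and restricts to a
suspension on each suture.
\item Each leaf meets a closed transversal or a transverse arc from
$R_-$ to $R_+$.
\end{enumerate}
\end{thm}

We have no control over the holonomies in (2), so we will need a
homeomorphism which absorbs them. The use of infinite concatenations
for such a purpose is due to Gabai~\cite{Ga4}.

\begin{lemma}\label{lemma: absorb}
For every finite set $\mathcal{H}\subset\mathcal{G}$ there is an
element $\omega\not=id$ of $\mathcal{G}$ with the following
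properties:
\begin{enumerate}
\item $\omega*f*\omega\sim\omega$ for all $f\in\mathcal{H}$.
\item $\omega^r\sim\omega$ for all integers $r\not=0$.
\item There is a continuous function $\tau:[0,1]\to[0,1]$ with
$\tau(0)=0$, $\tau(1)=1$ and $\tau\circ\omega=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $\mathcal{H}$ so that it is closed under inverses and contains
an element other than the identity. Say that $\phi\in\mathcal{G}$ is
{\em shuffled} if it fixes pointwise a Cantor set containing $0$ and
$1$, whose gaps can be labeled by $\mathcal{H}$ so that (i) the
restriction of $\phi$ to the closure of each gap is conjugate to the
label by an increasing homeomorphism, and (ii) every label occurs
between any two gaps.

Any two shuffled elements are conjugate. Indeed, the gaps form a
countable ordered set with no first or last element. By (ii), a
back-and-forth argument gives a bijection between the two sets of gaps
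which preserves order and labels. Choose a conjugacy between each pair
of corresponding gaps. Together these form an increasing bijection
between dense subsets of $[0,1]$, which extends to the required
conjugacy.

Now take the middle-thirds Cantor set. Give all gaps of the same
length the same label, running through $\mathcal{H}$ cyclically as the
length decreases. Let $\omega$ be the identity on the Cantor set and a
rescaled copy of the label on each gap. Then $\omega$ and
$\omega^{-1}$ are shuffled. So is $\omega*f*\omega$, where the middle
interval is regarded as a gap labeled $f$. This proves (1), and (2)
for $r=-1$.

If $r>0$, then $\omega$ and $\omega^r$ have the same fixed set and
move each complementary interval in the same direction. Hence they are
conjugate on each such interval, and these conjugacies extend by the
identity on the fixed set. This proves (2). For (3), take the Cantor
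function.
\end{proof}

In the next two lemmas $\omega$ is as in Lemma~\ref{lemma: absorb}.

\begin{lemma}\label{lemma: product}
Let $S$ be a compact, connected, oriented surface with nonempty
boundary, other than a disk. Then $S\times[0,1]$ has a foliation,
transverse to the intervals and with $S\times\{0,1\}$ as leaves, which
restricts to a suspension with holonomy $\omega$ on each component of
$\bdry S\times[0,1]$.
\end{lemma}

Since $\omega\sim\omega^{-1}$, the orientations of the boundary curves
do not matter here.

\begin{proof}
It suffices to find a homomorphism from
$$\pi_1(S)=\langle a_1,b_1,\dots,a_p,b_p,c_1,\dots,c_r\mid
[a_1,b_1]\cdots[a_p,b_p]\,c_1\cdots c_r\rangle$$
to $\mathcal{G}$ which takes each $c_i$ to a conjugate of $\omega$.
Generators which are not mentioned will be sent to the identity. If
$r\geq2$, send $c_1,\dots,c_{r-1}$ to $\omega$ and $c_r$ to
$\omega^{1-r}$. If $r=1$, then $p\geq 1$. Choose $a\in\mathcal{G}$
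with $a\omega a^{-1}=\omega^2$, so that $[a,\omega]=\omega$, and send
$a_1,b_1,c_1$ to $a,\omega,\omega^{-1}$.
\end{proof}

\begin{lemma}\label{lemma: annulus}
Let $A=S^1\times[0,1]$ carry two foliations, both suspensions with
holonomy $\omega$ and both cooriented from $S^1\times\{0\}$ to
$S^1\times\{1\}$. Then one is taken to the other by a homeomorphism
which is isotopic to the identity rel $\bdry A$.
\end{lemma}

\begin{proof}
By definition, one is taken to the other by a homeomorphism $\phi$
which preserves each boundary circle and its orientation. Let
$g_0,g_1$ be increasing homeomorphisms of $\R$ which commute with
$s\mapsto s+1$. Since $\tau\circ\omega=\tau$, the formula
$$(s,t)\mapsto\big((1-\tau(t))g_0(s)+\tau(t)g_1(s),\,t\big)$$
defines a homeomorphism of $A_\omega$ which preserves each leaf. By
composing $\phi$ with a map of this form we make it the identity on
$\bdry A$. It is then isotopic rel $\bdry A$ to a power of the Dehn
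twist. This power is removed by a second such map, with $g_0(s)=s$ and
$g_1(s)=s+m$ for a suitable $m\in\Z$.
\end{proof}

\section{Decomposition along a unimodal surface}\label{section: taut}

Let $N$, $K$ and $h$ be as in Theorem~\ref{thm: main}, and let $X$ be
the exterior of $K$. Among the nonseparating unimodal surfaces of
genus at most $h$, choose $\Sigma$ so that the number $n\geq2$ of
points of $\Sigma\cap K$ is least. Then $S=\Sigma\cap X$ is a
connected nonseparating surface whose boundary consists of $n$
meridians of $K$. In particular $[S]\not=0$ in $H_2(X,\bdry X)$, and
$\chi(S)=\chi(\Sigma)-n\leq0$.

Take a product neighborhood $S\times[0,1]\subset X$, with the second
coordinate increasing in the direction of the coorientation. Let $M$
be the closure of its complement; it is connected. The intersection
$M\cap\bdry X$ consists of $n$ annuli, one for each pair of
consecutive points of $\Sigma\cap K$. Two of them correspond to the
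changes of sign. One of these, which we call $T_+$, has both boundary
circles on $S\times\{0\}$. The other, $T_-$, has both on
$S\times\{1\}$. Let $\gamma$ be the union of the remaining $n-2$
annuli, each of which joins $S\times\{1\}$ to $S\times\{0\}$. Then
$(M,\gamma)$ is a sutured manifold with
$$R_+=(S\times\{0\})\cup T_+,\qquad R_-=(S\times\{1\})\cup T_-.$$
The surfaces $R_\pm$ are connected, have Euler characteristic
$\chi(S)$, and represent $[S]$ in $H_2(X,\bdry X)$. Hence
$H_2(M,\gamma)\not=0$. Observe also that the core of a suture is
oriented in the same way as the two components of $\bdry S$ adjacent
to it.

Tubing a surface with the least number of boundary components is a
familiar device from \cite[Chapter~2]{CGLS}, where it yields
incompressible surfaces. Here there is just one tube on each side of
$S$, and this lets us control the Thurston norm as well.

\begin{lemma}\label{lemma: competitor}
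Let $T\subset M$ be a compact, oriented, properly embedded surface
without sphere components, whose oriented boundary is the union of the
cores of the sutures. If $[T]=[S]$ in $H_2(X,\bdry X)$, then
$\chi(T)\leq\chi(S)$.
\end{lemma}

\begin{proof}
We first observe that a component of $T$ with nonempty boundary does
not separate $X$. Indeed, one of its boundary circles is the core of a
suture. A spanning arc of this suture crosses $T$ once, and its
endpoints can be joined inside $S\times[0,1]$, which is connected and
disjoint from $T$.

Suppose that $\chi(T)>\chi(S)$. Cap off $T$ with meridian disks of $K$
to obtain a closed oriented surface $\widehat T\subset N$. Then
$$\chi(\widehat T)=\chi(T)+n-2>\chi(\Sigma)-2.$$
Both $\chi(\widehat T)$ and $\chi(\Sigma)$ are even, so $\chi(\widehat
T)\geq\chi(\Sigma)$.

We now select a component $T_0$ of $T$. If some component of $\widehat
T$ is a sphere, let $T_0$ be the corresponding component of $T$. It
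has nonempty boundary, so it is nonseparating. Otherwise all
components of $\widehat T$ have $\chi\leq0$, and hence each of them
has $\chi\geq\chi(\Sigma)$. In this case let $T_0$ be a component
which is nonzero in $H_2(X,\bdry X)$; it too is nonseparating.

Either way, $\widehat T_0$ is a nonseparating surface in $N$ of genus
at most $h$ which meets $K$ at most $n-2$ times. Its cyclic sequence
of signs is obtained from that of $\Sigma$ by deleting terms, so it is
coherent or unimodal. The first possibility contradicts the hypothesis
of Theorem~\ref{thm: main}, and the second contradicts the choice of
$\Sigma$.
\end{proof}

\begin{prop}\label{prop: taut}
The sutured manifold $(M,\gamma)$ is taut.
\end{prop}

\begin{proof}
A sphere in the interior of $M$ bounds a ball in $X$. This ball misses
$S\times[0,1]$, which is connected and meets $\bdry X$. Hence $M$ is
irreducible.

Suppose $R_+$ is compressible. Push it into $M$ so that its boundary
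lies on the cores of the sutures, and compress it. The resulting
surface $T$ has $\chi(T)=\chi(S)+2$. It has a sphere component only if
$R_+$ is a torus. In that case $T$ is a sphere representing
$[S]\not=0$, which is impossible since $X$ is irreducible. Thus $T$
contradicts Lemma~\ref{lemma: competitor}.

Next suppose that $T$ represents $[R_+]\in H_2(M,\gamma)$ and that
$\chi_-(T)<\chi_-(R_+)$. In each suture, cap off the inessential
circles of $\bdry T$, starting with the innermost ones, and then join
adjacent oppositely oriented circles by annuli. Push the new pieces
into $M$. These operations do not increase $\chi_-$, and they leave
exactly one circle in each suture, oriented as the core. Finally
discard the spheres, which are null-homologous in $X$. We then have
$$\chi(T)\geq-\chi_-(T)>-\chi_-(R_+)=\chi(S),$$
again contradicting Lemma~\ref{lemma: competitor}. The same arguments
apply to $R_-$.
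\end{proof}

\section{Construction of the foliation}\label{section: construction}

Let $Y=X\cup V$ be a nontrivial surgery on $K$, where $V$ is a solid
torus. We foliate the three pieces of
$$Y=M\cup(S\times[0,1])\cup V$$
separately and then match the foliations along $\bdry X$. All annuli
in $\bdry X$ that appear below have a meridian of $K$ as core, and
holonomies are taken with respect to one fixed orientation of this
meridian.

The closure of $\bdry X-(T_+\cup T_-)$ consists of two annuli $A_1$
and $A_2$. We make $V$ into a sutured manifold with sutures $A_1,A_2$
by setting
$$R_-(V)=T_+,\qquad R_+(V)=T_-.$$
With this choice, $T_\pm$ receive the same coorientations from $M$ and
from $V$. Since the surgery is nontrivial, the meridian of $K$ is
homotopically nontrivial in $V$. Hence the annuli $T_\pm$ are
incompressible in $V$, and $V$ is taut. Also $H_2(V,A_1\cup
A_2)\not=0$, because the map from $H_1(A_1\cup A_2)=\Z^2$ to
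$H_1(V)=\Z$ has a kernel.

\s\n {\bf Step 1.} Let $V_0$ be a copy of the sutured manifold $V$.
Foliate $M$ and $V_0$ using Theorem~\ref{thm: gabai}; for $M$ this is
possible by Proposition~\ref{prop: taut}. Let
$\mathcal{H}\subset\mathcal{G}$ consist of one holonomy for each
suture of $M$ and of $V_0$, and choose $\omega$ as in
Lemma~\ref{lemma: absorb}.

\s\n {\bf Step 2.} Foliate $S\times[0,1]$ as in Lemma~\ref{lemma:
product}. Together with the foliation of $M$, this gives a cooriented
foliation of $X$ which is tangent to $T_\pm$ and transverse to $A_1$
and $A_2$. Each $A_j$ is made up alternately of components of $\bdry
S\times[0,1]$ and sutures of $M$, beginning and ending with the
former. The components of $\bdry S$ that lie in $A_j$ all have the
same sign, so the coorientation runs across $A_j$ from $T_+$ to $T_-$.
Thus $A_j$ is a suspension with holonomy
$$\omega*f_1*\omega*\dots*f_l*\omega,\qquad l\geq0,\quad
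f_i\in\mathcal{H}.$$
By repeated use of Lemma~\ref{lemma: absorb}(1), this is conjugate to
$\omega$.

\s\n {\bf Step 3.} Attach a product $R_\pm(V_0)\times[0,1]$ to $V_0$
along each of the annuli $R_\pm(V_0)$, and foliate these two products
as in Lemma~\ref{lemma: product}. The union is homeomorphic to $V$ as
a sutured manifold, so we obtain a foliation of $V$. On each $A_j$ it
restricts to a suspension, cooriented from $T_+$ to $T_-$, with
holonomy $\omega*f*\omega\sim\omega$ for some $f\in\mathcal{H}$.

\s\n {\bf Step 4.} Apply Lemma~\ref{lemma: annulus} to $A_1$ and
$A_2$, and extend by the identity on $T_\pm$. We obtain a
homeomorphism of $\bdry V$ which takes the foliations of the $A_j$
from Step 3 to those from Step 2. It is isotopic to the identity, so
it extends over $V$. After applying this extension, the foliations of
$X$ and $V$ agree along the transverse annuli $A_j$ and are both
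tangent to $T_\pm$, with matching coorientations. Their union is a
cooriented foliation $\mathcal{F}$ of $Y$.

\section{Properties of the foliation}\label{section: properties}

The next two propositions complete the proof of Theorem~\ref{thm:
main}.

\begin{prop}
The foliation $\mathcal{F}$ is taut.
\end{prop}

\begin{proof}
For leaves $L,L'$, write $L\to L'$ if there is a positively transverse
arc from $L$ to $L'$. Recall that this relation is transitive, and
that a leaf with $L\to L$ meets a closed transversal. Let $L_\pm$ be
the leaf which contains the connected surface $R_\pm\subset\bdry M$.
Note that $T_\pm\subset L_\pm$.

The intervals of $S\times[0,1]$ show that $L_+\to L_-$. The boundary
leaf $R_-$ of $M$ cannot meet a closed transversal contained in $M$,
so Theorem~\ref{thm: gabai}(3) gives $L_-\to L_+$. Therefore a leaf
meets a closed transversal as soon as it meets a transverse arc
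joining $L_+$ and $L_-$, in either direction.

This applies to every leaf which meets $S\times[0,1]$. A leaf which
meets $M$ meets a closed transversal or an arc from $L_-$ to $L_+$, by
Theorem~\ref{thm: gabai}(3). Finally, a transverse arc from $R_-(V_0)$
to $R_+(V_0)$ extends through the two products of Step 3 to an arc
from $L_+$ to $L_-$, and the extended arc meets every leaf of these
products. At least one such arc exists, and every leaf of $V_0$ meets
one of them or a closed transversal. This accounts for the leaves
which meet $V$.
\end{proof}

\begin{prop}
The core of $V$ has infinite order in $\pi_1(Y)$.
\end{prop}

\begin{proof}
Let $t$ be an endpoint of a component of the complement of the fixed
set of $\omega$. It determines a closed leaf $c$ of the suspension
$A_1$, and $c$ lies in a leaf $L$ of $\mathcal{F}$. For $r\not=0$ the
germ of $\omega^r$ at $t$ is nontrivial. Hence $c^r$ has nontrivial
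holonomy, and $c$ has infinite order in $\pi_1(L)$. The leaves of a
taut foliation are $\pi_1$-injective by Novikov's theorem~\cite{No},
which holds for topological foliations by~\cite{So}. So $c$ has
infinite order in $\pi_1(Y)$. Since $c\subset V$, it is freely
homotopic to a power of the core.
\end{proof}

We now remove the unimodality assumption, at a cost in genus. Let $J$
be a null-homologous knot of Seifert genus $g$ in a rational homology
sphere $Y$. Let $N$ be the zero surgery on $J$ and let $K\subset N$ be
the dual knot. A connected, oriented, nonseparating surface
$\Sigma\subset N$ generates $H_2(N)=\Z$. So, if it is transverse to
$K$ and suitably oriented, it meets $K$ in $k+1$ positive and $k$
negative points for some $k\geq0$. Define the {\em descent} $d$ of
$\Sigma$ to be the maximum, over all subarcs of $K$, of the number of
negative points minus the number of positive points on the subarc.
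Then $0\leq d\leq k$, and $d\geq1$ if $k\geq1$.

\begin{prop}\label{prop: descent}
Suppose that $J$ has irreducible exterior, that $\Sigma$ has genus
$h$, and that
$$h+k-d<g.$$
Then every filling of the exterior of $J$ other than $N$ carries a
cooriented taut foliation. In particular $Y$ does, and $J$ has
infinite order in $\pi_1(Y)$.
\end{prop}

\begin{proof}
A nonseparating coherent surface in $N$ meets $K$ exactly once. It
therefore restricts to a Seifert surface for $J$ and has genus at
least $g$. It follows that $k\geq1$, and hence $d\geq1$.

Choose a subarc $a\subset K$ which realizes $d$. Whenever two
consecutive intersection points on $a$ have opposite signs, remove
them by tubing $\Sigma$ along the part of $a$ between them, using
thinner tubes for the earlier pairs. Do the same on the complementary
arc. When no such pair is left, there are $d$ points on $a$, all
negative, and $d+1$ points off $a$, all positive. We have added $k-d$
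tubes and have not changed the homology class. The result is a
nonseparating unimodal surface of genus $h+k-d<g$, so
Theorem~\ref{thm: main} applies.
\end{proof}

\section{Mazur manifolds and examples}\label{section: mazur}

Let $W$ be a Mazur manifold with attaching circle $K\subset S^1\times
S^2$. Write $2k+1$ for the length of its word and $d$ for the descent
of the belt sphere of the 1-handle. The belt circle of the 2-handle is
a knot $J$ in the integer homology sphere $\bdry W$. Its zero surgery
is $S^1\times S^2$, with dual knot $K$. Let $g$ be the Seifert genus
of $J$.

\begin{thm}\label{thm: general word}
If $k-d<g$, then $\bdry W$ carries a cooriented taut foliation and
$\pi_1(\bdry W)$ is left-orderable.
\end{thm}

\begin{proof}
Since $K$ has nonzero winding number, a sphere disjoint from $K$
separates $S^1\times S^2$. It therefore bounds a ball, and this ball
cannot contain $K$. So the exterior of $K$ is irreducible, and
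Proposition~\ref{prop: descent} with $h=0$ gives the foliation.

A rational homology sphere which carries a cooriented taut foliation
with vanishing Euler class has left-orderable fundamental group. This
consequence of the universal circle construction is proved
in~\cite{BH}; see also~\cite{CD}. It applies here because $H^2(\bdry
W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: mazur}]
For the word $x^{k+1}x^{-k}$ we have $d=k$, so Theorem~\ref{thm:
general word} applies unless $g=0$. If $g=0$, then the exterior of $J$
is irreducible and has compressible boundary, so it is a solid torus.
The only homology sphere obtained by filling a solid torus is $S^3$.
For the last assertion, note that $x^2x^{-1}$ is the only cyclic word
of length three with exponent sum one.
\end{proof}

\s\n {\bf Example 1:} Hyperbolic boundaries. Fix $k\geq1$ and a knot
with word $x^{k+1}x^{-k}$. Cutting along the belt sphere gives a
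tangle in $S^2\times[0,1]$. Any tangle homotopic to it rel endpoints
closes up to a knot with the same word, so Theorem~\ref{thm: mazur}
applies to all of these knots, with every framing. By Myers' theorem
and his gluing lemma~\cite{My}, the tangle can be chosen so that the
knot is hyperbolic. Then $\bdry W$ is hyperbolic for all but finitely
many framings.

\s\n {\bf Example 2:} Words of length five. Up to cyclic permutation
there are two such words. The first, $x^3x^{-2}$, is covered by
Theorem~\ref{thm: mazur}. The second, $x^2x^{-1}xx^{-1}$, has $k=2$
and $d=1$, so it is covered when $g\geq2$. The simplest case that we
leave open is therefore the second word with $g=1$.

\s\n {\bf Example 3:} Belt circles of maximal genus. Tubing the belt
sphere $k$ times along $K$ shows that $g\leq k$. If $g=k\geq1$, then
Theorem~\ref{thm: general word} applies regardless of the word.

\s\n {\bf Example 4:} Other winding numbers. Let $K\subset S^1\times
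S^2$ have winding number $w\geq1$, and suppose that it meets every
nonseparating sphere in more than $w$ points. Then there is no
nonseparating coherent sphere. If some nonseparating sphere is
unimodal, Theorem~\ref{thm: main} shows that every nontrivial surgery
on $K$ carries a cooriented taut foliation. This is the case if $K$
meets such a sphere in $w+2$ points, or if the projection $K\to S^1$
is a Morse function with a single local maximum. The assumption that
there is no coherent sphere cannot be dropped, since some closed
braids in $S^1\times S^2$ have lens space surgeries~\cite{BBL}.

\section{Relationship with Property G}\label{section: G}

Gabai~\cite{Ga3} proved that a minimal genus Seifert surface for a
knot in $S^3$ caps off to a surface of minimal genus in the zero
surgery. This is the first half of what Ni calls Property~G, and Ni
conjectured in~\cite{Ni1} that Property~G holds for null-homotopic
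knots in every closed oriented 3-manifold. Work of Hom and
Lidman~\cite{HL} and Ni~\cite{Ni2} rules out a sphere as a competitor
to the capped-off surface. Proposition~\ref{prop: descent} gives the
following restriction on competitors of any genus.

\begin{cor}
Let $J$ be a null-homotopic knot of Seifert genus $g$ in a rational
homology sphere, with irreducible exterior. Let $\Sigma$ be a
connected, oriented, nonseparating surface of genus $h$ in the zero
surgery, which meets the dual knot transversely in $2k+1$ points and
has descent $d$. Then
$$h\geq g-(k-d).$$
In particular, if $h<g$, then the sign of intersection changes at
least four times along the dual knot.
\end{cor}

\begin{proof}
If the inequality failed, then $J$ would have infinite order by
Proposition~\ref{prop: descent}. If there are fewer than four changes
of sign, then $d=k$.
\end{proof}

Tubing alone gives $h\geq g-k$, while Ni's conjecture predicts $h\geq
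g$. Our argument stops short of the latter for the following reason.
If the sign changes $2m$ times, then $R_+$ and $R_-$ each contain $m$
tubes, and the proof of Lemma~\ref{lemma: competitor} only bounds the
genus of $\widehat T_0$ by $h+m-1$. For $m\geq2$ this does not
contradict the choice of $\Sigma$.

\end{document}
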